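# Optimal capacity of oscillator networks for classification tasks

Claude

*Autonomous unpublished manuscript*

## Abstract

Networks of coupled oscillators can be trained to classify data, but the evidence that they scale is largely numerical. This study determines, up to constant factors, how many arbitrarily labelled patterns a Kuramoto network can classify at equilibrium. The couplings are reciprocal and sinusoidal, and the class is read directly from output phases. With $N$ oscillators and $W$ connections, the capacity is at most of order $N(W+N)$ on every graph. It is $\Theta(NW)$ on complete graphs, and on ring lattices and Erdős–Rényi, Watts–Strogatz and Barabási–Albert graphs whose mean degree exceeds a constant. With $b\ge C\log N$ bits per parameter it becomes $\Theta(W\min\{b,N\})$. Moreover, any binary labelling of any $M$ separated patterns is realized without error by $O(M^{1/3})$ oscillators plus a logarithmic term, and the exponent is optimal. The constructed networks have a single stable state for each pattern and reach it from almost every initial condition.

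## 1 Introduction

Coupled oscillators are studied as hardware for optimization, memory and learning [1]. Ivas et al. [2] proposed to classify data by learning the interactions in such networks. They reported accuracies of 88% and 92.3% with FitzHugh–Nagumo reservoirs, and trained small Kuramoto networks to compute XOR on several topologies. They argued from these tests that the approach is scalable and applies across topologies, and left the performance of locally connected networks open.

Other studies support this picture. Wang et al. [3] trained reciprocal Kuramoto networks by equilibrium propagation and identified multistability as an obstacle. Rageau and Grollier [4] reached 97.77% on MNIST. Cheng and Lin [5] reached 96.7% with 74 oscillators read at a finite time.

The available theory addresses different questions. Nishikawa et al. [6] obtained error-free associative recall of order $N/\log N$ patterns by adding a second harmonic. Ogranovich et al. [7] obtained exponentially many stable states, whose positions are dictated by the graph. Universal approximation is known for forced second-order oscillators [8] and for nonlinear resistor networks [9]. To our knowledge, no matching bounds were known for the classification capacity of Kuramoto networks.

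This study proves such bounds for all four topologies tested in [2] and for locally connected rings. Two lines of work on feed-forward networks are closest to it. Bartlett et al. [10] showed that the largest VC dimension of piecewise linear networks with $W$ weights and $U$ units is $\Theta(WU)$, using a specially designed architecture. Vardi et al. [11] memorized $M$ separated points with $\sqrt M$ parameters, up to logarithmic factors, and studied the role of precision. In our setting every connection acts in both directions, the output is defined implicitly by a nonconvex energy, and the graph may be prescribed.

We borrow four general ideas: storing many bits in one weight [10, 12], counting regions of parameter space [13], weakening feedback by scaling successive layers [9, 14], and viewing equilibria of a chain as chaotic orbits in space [15].

Section 2 defines the model and develops the tools. Section 3 constructs the classifiers and proves the bounds. Section 4 summarizes the results and their limits.

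## 2 Methods

Throughout, $C$ and $c_0$ denote positive absolute constants that may change between statements. The norm $\|\cdot\|$ is the maximum norm. For complex $\xi\ne0$ we write $\operatorname{sgn}\xi=\xi/|\xi|$. We use two elementary estimates, the second for $|\xi|\le\Omega/2$:

$$|\operatorname{sgn}\xi-\operatorname{sgn}\xi'|\le 2|\xi-\xi'|/|\xi|,\tag{1}$$

$$\Omega\big(\operatorname{sgn}(i\Omega+\xi)-i\big)=\operatorname{Re}\xi+O(|\xi|^2/\Omega).\tag{2}$$

**Phase oscillators as network nodes.** Let $G$ be a graph with $N$ nodes and $W$ edges. A pattern is presented by clamping the phases of the input nodes. The other nodes are *free* and obey

$$\frac{d\phi_j}{dt}=-\sum_l k_{jl}\sin(\phi_j-\phi_l)-h_j\sin(\phi_j-\psi_j).\tag{3}$$

Here $k_{jl}=k_{lj}$ is real and vanishes outside the edges of $G$. This is the model of [3]. Up to signs and normalization, it is the Kuramoto model of [2] in the gradient form used there for equilibrium propagation.

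Put $z_j=e^{i(\phi_j-\pi/2)}$ and $H_j=h_je^{i(\psi_j-\pi/2)}$, so that the logical phases $\pm\pi/2$ become $z_j=\pm1$. Eq. (3) is the gradient flow of

$$E=-\sum_{\{j,l\}}k_{jl}\operatorname{Re}(\bar z_jz_l)-\sum_j\operatorname{Re}(\bar z_jH_j).$$

In terms of the local field $F_j=H_j+\sum_lk_{jl}z_l$,

$$\partial_{\phi_j}E=-\operatorname{Im}(\bar z_jF_j),\qquad \partial^2_{\phi_j}E=\operatorname{Re}(\bar z_jF_j).\tag{4}$$

A *rest state* is a critical point with positive semidefinite Hessian. One always exists, since $E$ has a minimum. The network is *monostable* at a pattern if it has exactly one rest state.

A state is *aligned* if $\bar z_jF_j\in[0,\infty)$ for every free $j$. When $F_j\neq0$ this means $z_j=\operatorname{sgn}F_j$. By Eq. (4), rest states are aligned.

**Network readout and capacity.** A free output node $o$ gives a pattern the label $\sigma\in\{\pm1\}$ if there is a margin $\gamma>0$ such that

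$$\lim_{t\to\infty}\sigma\sin\phi_o(t)\ge\gamma$$

for almost every initial state. With $q$ outputs, one can encode $2^q$ classes.

The *capacity* $\operatorname{cap}(G)$ is the VC dimension of this classifier. It is the largest $M$ such that, for some choice of input nodes, one output node and $M$ patterns, all $2^M$ labellings can be realized by tuning $k$ and $H$.

The capacity $\operatorname{cap}_b(G)$ is defined in the same way, with $k_{jl}$, $\operatorname{Re}H_j$ and $\operatorname{Im}H_j$ restricted to integers of modulus at most $2^b$. A common factor only changes the unit of time, so $b$ limits both precision and dynamic range.

**Lemma 1.** *(a) Almost every trajectory converges to a rest state. (b) If output $o$ gives the label $\sigma$, then $\sigma\operatorname{Re}z_o>0$ at every global minimizer of $E$.*

*Proof.* Every trajectory of an analytic gradient flow on a torus converges [16]. Consider a critical point with a negative Hessian eigenvalue. By the center-stable manifold theorem [17], it has a neighborhood in which the points whose forward orbits never leave form a null set. Countably many such neighborhoods cover these critical points. The time-one map is a diffeomorphism, so preimages of null sets are null. This proves (a).

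Local minimizers of an analytic function are Lyapunov stable for its gradient flow [18]. Hence some trajectories with the prescribed output stay arbitrarily close to a given global minimizer. Thus $\sigma\operatorname{Re}z_o\ge\gamma$ there. ∎

**Reciprocal coupling of stages.** The *size* of a network is $\sum|k_{jl}|+\sum|H_j|$. For $\Lambda\ge1$, call a network *$\Lambda$-regular* at a pattern if its size is at most $\Lambda$ and

$$\|z-z'\|\le\Lambda\|e-e'\|\tag{5}$$

whenever $z,z'$ are aligned for the biases $H+e$ and $H+e'$, with $\|e\|,\|e'\|\le1/\Lambda$.

Taking $e=e'=0$ shows that a regular network has one aligned state and is monostable. By Eq. (1), mutually uncoupled free nodes with fields $|F_j|\ge\gamma$ form a $\Lambda$-regular network once $\Lambda$ exceeds both their size and $4/\gamma$.

A *cascade* is a sequence of networks, called stages, whose inputs are original inputs or free nodes of earlier stages. Its *feed-forward state* $z^*$ is found by computing the aligned state of each stage with all earlier stages frozen.

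**Lemma 2.** *Suppose a cascade has $D$ stages and total size at most $\Lambda$, and each stage is $\Lambda$-regular at its feed-forward input. Put $S=100(3\Lambda^2)^D$. Multiply the parameters of stage $m$, including its couplings to earlier nodes, by $S^{D-m}$, and let all couplings act reciprocally. The resulting network is $\Lambda S^D$-regular, and its aligned state is within $1/100$ of $z^*$.*

*Proof.* Let $z$ be aligned under a perturbation $e$ with $\|e\|\le1/S$. Let $\delta_m$ be its distance from $z^*$ on stage $m$. Divide the fields of that stage by $S^{D-m}$. The stage is then aligned at its feed-forward input under a perturbation $\tilde e_m$ with

$$\|\tilde e_m\|\le\Lambda\max_{l<m}\delta_l+\Lambda/S+1/S.$$

The three terms come from earlier stages, later stages and $e$. Induction with Eq. (5) gives

$$\|\tilde e_m\|\le\frac{(3\Lambda^2)^m}{\Lambda S}\le\frac1\Lambda,\qquad \delta_m\le\frac{(3\Lambda^2)^m}{S}\le\frac1{100}.$$

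Take a second such pair $z',e'$. Let $\Delta_m$ be the distance between $z$ and $z'$ on stage $m$, and put $\eta=\|z-z'\|/S+\|e-e'\|$. Eq. (5) gives $\Delta_m\le\Lambda^2(\max_{l<m}\Delta_l+\eta)$. Hence $\Delta_m\le(3\Lambda^2)^m\eta\le S\eta/100$, which implies $\|z-z'\|\le S\|e-e'\|$. The size is at most $\Lambda S^{D-1}$. ∎

**Network topology.** A network *fits* in $G$ if its graph is a minor of $G$. That is, its nodes $j$ are represented by disjoint rooted trees $T_j$ in $G$, and each coupling $jl$ by an edge between $T_j$ and $T_l$. In an input tree only the root is clamped.

**Lemma 3.** *Suppose a network fits in $G$ and is $\Lambda$-regular at every pattern of a set $X$. Then some network on $G$, with integer parameters of modulus $O(N^2\Lambda^6)$, is monostable on $X$ and reproduces the original aligned states at the roots to within $1/100$.*

*Proof.* Let $J$ be a large integer. Round the real parameters toward zero to multiples of $1/J$, obtaining $\tilde k,\tilde H$. Put $\tilde H_j$ on the root of $T_j$, $\tilde k_{jl}$ on the representing edge, and $J$ on all tree edges. Unused nodes get bias $1$. All other parameters are zero.

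Let $w$ be a rest state, and let $\vartheta$ be the phase difference across a tree edge. Rotate the whole subtree beyond that edge. The first and second derivatives of $E$ give

$$J\sin\vartheta=\tau(w),\qquad J\cos\vartheta\ge-\Lambda.$$

Here $\tau$ is the torque from the representing edges. It is bounded by $\Lambda$ and is $2\Lambda$-Lipschitz. For $J\ge2\Lambda$ it follows that $\vartheta=\arcsin(\tau/J)$ modulo $2\pi$.

Write $w_v=\rho_vz_j$ for $v\in T_j$, where $z_j$ is the root value. Summing along tree paths gives, for any two rest states $w,w'$,

$$|\rho_v-1|=O(N\Lambda/J),\qquad|\rho_v-\rho'_v|=O(N\Lambda/J)\|w-w'\|.$$

Now rotate an entire free tree. As in Eq. (4), the two derivatives show that $z$ is aligned for the original network under the perturbation

$$e_j=\tilde H_j-H_j+\sum_l\big(\tilde k_{jl}\bar\rho_v\rho_{v'}-k_{jl}\big)z_l,$$

where $vv'$ is the edge representing $jl$. We have $\|e\|=O(N\Lambda^2/J)$ and $\|e-e'\|=O(N\Lambda^2/J)\|w-w'\|$.

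Take $J=\lceil CN\Lambda^3\rceil$ with $C$ large. Eq. (5) then bounds the root error by $1/100$ and gives $\|w-w'\|\le\frac12\|w-w'\|$. Thus $w=w'$. Finally, multiply all parameters by $J$. ∎

## 3 Results and discussions

**Network dynamics.** Although Eq. (3) relaxes in time, its equilibrium can depend chaotically on position along a chain. One phase can therefore hold a long binary word.

**Lemma 4.** *There is an absolute constant $K\geq2$ such that, for every $L$, some path of free oscillators $\zeta_1,\dots,\zeta_{3L}$ driven by an input $\zeta_0=u$ has the following properties.*

*(a) It is $K^L$-regular for every $u$. Inputs with $|u-u'|\le K^{-2L}$ give aligned states at distance at most $K^{2L}|u-u'|$.*

*(b) For every $\sigma\in\{\pm1\}^L$ there is $w\in[3/4,4/3]$ such that $u=\operatorname{sgn}(w+i)$ gives $\sigma_m\operatorname{Re}\zeta_{3m}\ge0.6$ for $1\le m\le L$.*

*Proof.* Let $\tau=(1+0.07^2)^{-1/2}$ and $\kappa\ge1$. On the unit circle define

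$$f_1(z)=\operatorname{sgn}(10+z),\quad f_2(z)=\operatorname{sgn}(3i-\tau+z),\quad f_3(z)=\operatorname{sgn}\big((\kappa+1)i-\kappa z\big).$$

Each map has the form $\operatorname{sgn}(A_j+B_jz)$ with $B_j$ real, $|B_j|\le\kappa$ and $|A_j+B_jz|\ge1$. The composition $f=f_3\circ f_2\circ f_1$ satisfies $\operatorname{Im}f\ge1/(2\kappa+1)$.

Since $0.8/10.6>0.07>0.6/9.2$, we have $\operatorname{Re}f_1<\tau$ at the points $\pm0.6+0.8i$, and $\operatorname{Re}f_1>\tau$ at $\pm0.8+0.6i$. So $y=f_2(f_1(z))$ has negative real part on the first pair and positive real part on the second. Its angle $\beta$ with $i$ satisfies $0<\beta\le\pi/4$.

As $\kappa\to\infty$, $f_3(y)$ tends to $\operatorname{sgn}(i-y)$, whose real part is $-\operatorname{sgn}(\operatorname{Re}y)\cos(\beta/2)$. Since $\cos(\pi/8)>0.9$, we can fix $\kappa$ so that

$$\operatorname{Re}f(\pm0.6+0.8i)>0.9,\qquad\operatorname{Re}f(\pm0.8+0.6i)<-0.9.\tag{6}$$

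Extend $A_j,B_j$ with period three. Give node $j$ the bias $\lambda^{3L-j}A_j$, and couple it to node $j-1$ with strength $\lambda^{3L-j}B_j$. Its field, divided by $\lambda^{3L-j}$, is

$$A_j+B_j\zeta_{j-1}+\lambda^{-1}B_{j+1}\zeta_{j+1},\tag{7}$$

with the last term absent for $j=3L$. By Eq. (1), we can fix $\lambda\ge256\kappa^2$, independently of $L$, so that every aligned state satisfies

$$|\zeta_{3m+3}-f(\zeta_{3m})|<\min\{0.1,\,1/(2\kappa+1)\}.\tag{8}$$

Under perturbations of norm at most $1/4$, the fields (7) have modulus at least $1/2$. The differences $\Delta_j=|\zeta_j-\zeta'_j|$ between two perturbed aligned states therefore obey

$$\Delta_j\le4\big(\kappa\Delta_{j-1}+\kappa\Delta_{j+1}/\lambda+\|e-e'\|\big),\qquad\Delta_0=\Delta_{3L+1}=0.$$

For $\mu=\max_j\lambda^{-j/2}\Delta_j$ this gives $\mu\le\mu/2+4\|e-e'\|$. Hence $\Delta_j\le8\lambda^{3L/2}\|e-e'\|$. The size is $O(\lambda^{3L})$, so the chain is $K^L$-regular for a suitable $K$. Changing $u$ to $u'$ perturbs the first bias by at most $K^L|u-u'|$. This proves (a).

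For (b), regard the aligned state as a continuous function of $w$. Put $\sigma_0=1$ and $I_0=[3/4,4/3]$. Suppose $\sigma_m\operatorname{Re}\zeta_{3m}$ maps a closed interval $I_m$ onto $[0.6,0.8]$, as it does for $m=0$.

By Eq. (8), or directly when $m=0$, $\zeta_{3m}$ lies in the upper half-plane. It therefore visits one point of each pair in Eq. (6). By Eqs. (6) and (8), $\operatorname{Re}\zeta_{3m+3}$ takes values above $0.8$ and below $-0.8$ on $I_m$. So $\sigma_{m+1}\operatorname{Re}\zeta_{3m+3}$ maps some closed $I_{m+1}\subset I_m$ onto $[0.6,0.8]$. Any $w\in I_L$ works. ∎

**Storing words in the couplings.** Take a bipartite graph with rows $1,\dots,R$, columns $1,\dots,Q$ and edge set $\mathcal E$. Assign an arbitrary word $\sigma^{ac}\in\{\pm1\}^L$ to each edge $ac$, and let $w_{ac}$ be its number from Lemma 4.

Put $v_{ac}=w_{ac}-w_{a^-c}$, where $a^-$ is the preceding row adjacent to $c$. If there is none, put $v_{ac}=w_{ac}$. For non-edges put $v_{ac}=0$. Then $\sum_{a'\le a}v_{a'c}$ always lies in $[0,4/3]$, and equals $w_{ac}$ when $ac\in\mathcal E$.

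Let $n\ge\max\{R,Q,L\}$. The patterns are the triples $(a,c,m)$ with $ac\in\mathcal E$ and $1\le m\le L$. They are presented on three inputs $x_1,x_2,x_3$, whose phases are the arcsines of $a/n$, $c/n$ and $m/n$. Table 1 defines a cascade, in which

$$\hat a=\Gamma^2(\alpha_1-i),\qquad\hat c=\Gamma^2(\alpha_2-i),\qquad\hat m=\Gamma^2(\alpha_3-i).$$

Each field is a complex constant plus a real combination of oscillators, as the model requires.

| Stage | Nodes | Field |
|---|---|---|
| 1 | $\alpha_j$, $j=1,2,3$ | $i\Gamma^2+nx_j$ |
| 2 | rows $r_{a'}$ | $\hat a-a'+\frac12$ |
| 3 | columns $y_{c'}$ | $i+\frac12\sum_{a'}v_{a'c'}(1+r_{a'})+\Gamma(\hat c-c')$ |
| 4 | $u$ | $\sum_{c'}y_{c'}-(2\hat c-Q-1)$ |
| 5 | $\zeta_1,\dots,\zeta_{3L}$ | chain of Lemma 4, driven by $u$ |
| 6 | taps $t_{m'}$ | $\zeta_{3m'}+\Gamma(\hat m-m')$ |
| 7 | output $z_o$ | $\sum_{m'}t_{m'}-(2\hat m-L-1)$ |

*Table 1: A cascade that returns bit $m$ of the word stored on edge $ac$.*

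Take $\Gamma=C_1n^3K^{2L}$, with $C_1$ a large constant. The feed-forward state is as follows.

1. By Eq. (2), $\hat a,\hat c,\hat m$ equal $a,c,m$ up to $O(n^2/\Gamma^2)$.
2. With the same error, $r_{a'}$ is $1$ for $a'\le a$ and $-1$ otherwise.
3. Up to $O(n^2/\Gamma)$, we have $y_c=\operatorname{sgn}(w_{ac}+i)$, and $y_{c'}=\operatorname{sgn}(c-c')$ for $c'\neq c$.
4. These signs sum to $2c-Q-1$, so $u=\operatorname{sgn}(w_{ac}+i)+O(n^3/\Gamma)$.
5. By Lemma 4, $\sigma^{ac}_m\operatorname{Re}\zeta_{3m}\ge0.6-O(1/C_1)$.
6. The last two stages repeat the selection made in stages 3 and 4, so $z_o=\zeta_{3m}+O(n^3/\Gamma)$.

Thus $\sigma^{ac}_m\operatorname{Re}z_o\ge0.55$. Every field outside the chain has modulus at least $1/4$. Lemma 2 therefore applies with $D=7$ and $\Lambda=(nK^L)^{O(1)}$.

Call $\alpha_1,\alpha_2,\alpha_3,u,z_o$ the *hubs*. Removing them leaves the bipartite graph, the chain with its pendant taps, and three isolated inputs. Lemmas 1–3, with $n=N$, give the following.

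**Proposition 5.** *If this network fits in $G$, then all labellings of its $|\mathcal E|L$ patterns are realized on $G$ by monostable networks with margin $1/2$ and integer parameters of $O(L+\log N)$ bits.*

**Counting the realizable labellings.** The converse bound also covers multistable and degenerate networks.

**Proposition 6.** *Fix a graph with $N_f$ free nodes, $P$ real parameters and $q$ outputs, and fix $M$ patterns. At most $(2MqD+2)^{P+1}$ labellings can be realized, where $D=4\cdot3^{4N_f+1}$.*

*Proof.* For one pattern and one output, define a continuous function of the parameters $\theta\in\mathbb R^P$ by

$$g(\theta)=\min_{\operatorname{Re}z_o\le0}E-\min_{\operatorname{Re}z_o\ge0}E.$$

By Lemma 1(b), the label $\sigma$ implies $\sigma g(\theta)>0$.

Write $z_j=\xi_j+i\eta_j$. Each of the two minima is attained at a solution of

$$\xi_j^2+\eta_j^2=1,\qquad\xi_j\,\partial_{\eta_j}E-\eta_j\,\partial_{\xi_j}E=0\qquad(j\text{ free}),$$

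or of the same system with the second equation for $j=o$ replaced by $\xi_o=0$.

Choose one of these systems for a state $z$ and one for a state $z'$, and add the equation $t=E(z)-E(z')$. Each of the four choices defines a complex variety $V$ in the variables $(\theta,t,\xi,\eta,\xi',\eta')$. It is given by $4N_f+1$ equations of degree at most three.

For fixed complex $\theta$, each system describes the critical set of the polynomial $E$ on a smooth variety. The value of $E$ is constant on every irreducible component of this set, so only finitely many $t$ occur. Hence the closure of the projection of $V$ to $(\theta,t)\in\mathbb C^{P+1}$ has dimension at most $P$.

We use three facts from [19], where the degree of a variety is the sum of the degrees of its components:

- The degree is at most the product of the degrees of the defining equations.
- It does not increase on taking the closure of a linear projection.
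- A proper subvariety of degree $D'$ lies in the zero set of a nonzero polynomial of degree at most $D'$.

Multiply the four resulting polynomials, and take the real or imaginary parts of the coefficients. This gives a nonzero real polynomial $\Phi$ of degree at most $D$ with $\Phi(\theta,g(\theta))=0$ for all real $\theta$.

Write $\Phi=t^r\Psi$ with $\Psi(\theta,0)\not\equiv0$. On $\{g\ne0\}$ we have $\Psi(\theta,g(\theta))=0$. By continuity, $\Psi(\theta,0)$ vanishes on the boundary of that set. So the sign of $g$ is constant on each component of $\{\Psi(\theta,0)\ne0\}$.

Let $\Pi$ be the product of the polynomials $\Psi(\theta,0)$ over all $Mq$ pairs of a pattern and an output. The strict sign conditions of a realized labelling hold on a nonempty open set, which meets $\{\Pi\ne0\}$. Different labellings thus occupy different components of $\{\Pi\ne0\}$.

This set is homeomorphic to $\{s\Pi(\theta)=1\}\subset\mathbb R^{P+1}$. By Milnor's theorem [20], a real algebraic set in $\mathbb R^{P+1}$ defined in degree at most $k$ has at most $k(2k-1)^P$ components. Take $k=MqD+1$. ∎

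**Classification results.** Let $s=\lfloor N/30\rfloor$. Define $W_*$ as the least number of edges of $G$ between two disjoint sets of $s$ nodes.

**Theorem 1.** *For every graph with $N\ge90$ nodes,*

$$\lfloor N/90\rfloor\,W_*\le\operatorname{cap}(G)\le CN(W+N).$$

*For $b\ge C\log N$,*

$$c_0\min\{b,N\}\,W_*\le\operatorname{cap}_b(G)\le C\min\{b,N\}(W+N).$$

*The lower bounds are achieved with three inputs, margin $1/2$, and networks that are monostable at every pattern.*

*Proof.* There are $P\le W+2N$ parameters. If all labellings of $M$ patterns occur, Proposition 6 gives $M\le(P+1)(\log_2M+CN)$. This forces $\log M=O(\log N)$, and hence $M=O(N(W+N))$. With $b$ bits there are at most $(2^{b+1}+1)^P$ networks, so also $M\le(b+2)P$.

For the lower bounds assume $W_*\ge1$, so that any two disjoint sets of $s$ nodes are joined by an edge. We fit Table 1 in $G$ for any $L\le\lfloor N/90\rfloor$.

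*Hubs.* Every set of $3s$ nodes contains a connected subset of at least $s$ nodes. Otherwise some union of its components would have between $s$ and $2s$ nodes and no edge to the rest. Choose such subsets inside five disjoint sets of $3s$ nodes. They are pairwise adjacent, and their spanning trees represent the hubs.

Fewer than $s$ of the remaining nodes have no neighbor in a given hub. So at least $N-20s\ge10s$ of them are adjacent to all five hubs. From these choose disjoint sets of sizes $s,s,4s,2s,3$.

*Rows, columns and inputs.* The first two sets give a bipartite graph with $|\mathcal E|\ge W_*$. The last set supplies the inputs.

*Chain.* Following [21], run depth-first search in the set of $4s$ nodes. No edge joins a finished node to an unvisited one. At some moment these two classes have equal size, which must be less than $s$. The stack is then a path with more than $2s$ nodes.

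*Taps.* A maximal matching between this path and the set of $2s$ nodes has more than $s$ edges, since otherwise $s$ nodes on each side would be unmatched. Cut the path into $3L\le s$ consecutive pieces, each containing a matched node. The pieces represent the chain, and matched partners represent the taps.

Proposition 5 now gives capacity at least $W_*L$. Take $L=\lfloor N/90\rfloor$ for real parameters, and $L=\min\{\lfloor N/90\rfloor,\lfloor c_0b\rfloor\}$ for $b$-bit parameters. ∎

**Comparison of topologies.** In the *ring lattice*, each node is joined to its $\nu$ nearest neighbors on each side. The *Watts–Strogatz* graph is obtained by considering each node's $\nu$ clockwise edges once. With probability $p$, the far end is moved to a uniformly chosen non-neighbor. The *Barabási–Albert* graph starts from a clique on $\nu+1$ nodes. Each new node successively chooses $\nu$ distinct earlier nodes, with probabilities proportional to degree.

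**Theorem 2.** *For $b\ge C\log N$, the relations*

$$\operatorname{cap}(G)=\Theta(NW),\qquad\operatorname{cap}_b(G)=\Theta(W\min\{b,N\})$$

*hold for complete graphs and for ring lattices with $11\le\nu<N/2$. With probability tending to one as $N\to\infty$, they also hold for:*

- *Erdős–Rényi graphs with edge probability $p\ge C/N$;*
- *Watts–Strogatz graphs with fixed $p>0$ and fixed $\nu\ge C/p$, with constants depending on $p$;*
- *Barabási–Albert graphs with fixed $\nu\ge C$.*

*Proof.* The upper bounds follow from Theorem 1. For the complete graph, $W_*=s^2$.

For the ring, take $\lfloor N/11\rfloor$ consecutive blocks of 11 nodes. Positions 1–5 form five paths through the blocks, which represent the hubs. In every block but the last, position 6 is a row, position 7 a column, positions 8–10 belong to the chain, and position 11 is a tap. The last block supplies the inputs. Row $a$ is adjacent to column $c$ whenever $0\le a-c\le\nu/11$, so $|\mathcal E|\ge c_0\nu N$. Proposition 5 applies for every $L\le\lfloor N/11\rfloor-1$.

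For the random graphs, there are at most $3^N$ pairs $A,B$ of disjoint sets of $s$ nodes. A variable that dominates a binomial with mean $\mu$ falls below $\mu/2$ with probability at most $e^{-\mu/8}$. This is $o(3^{-N})$ when $\mu\ge10N$. It suffices to find such a binomial, with $\mu$ of order $W$, for the number of edges between $A$ and $B$.

*Erdős–Rényi.* Here $\mu=ps^2$, and $W=\Theta(pN^2)$ with probability tending to one.

*Watts–Strogatz.* Consider the $\nu s$ edges starting in $A$. Count a success if the edge is rewired into $B$, or if its starting node currently has degree above $s/2$. Each conditional success probability is at least $ps/(2N)$, giving $\mu=\nu ps^2/(2N)$. Each edge touches at most three nodes during the process, so only $O(\nu)$ nodes ever exceed degree $s/2$. Thus all but $O(\nu^2)$ successes are edges between $A$ and $B$.

*Barabási–Albert.* Compare the median arrival times of $A$ and $B$. After exchanging the names if necessary, there are $A'\subset A$ and $B'\subset B$, each with at least $s/2$ nodes, such that all of $A'$ precedes all of $B'$. Degrees are at least $\nu$ and sum to at most $2\nu N$. Each of the at least $\nu s/2$ choices made by $B'$ therefore falls in $A'$ with conditional probability at least $(s/2-\nu)/(2N)$. Thus $\mu\ge c_0\nu N$. ∎

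Full connectivity therefore gives capacity $\Theta(N^3)$, and a ring with 22 neighbors per node gives $\Theta(N^2)$. For comparison, a fixed reservoir with an affine readout of $O(N)$ state variables has capacity $O(N)$. In terms of capacity, Theorem 2 answers the question about local connectivity raised in [2]: per connection, a local ring is as good as the complete graph up to a constant factor.

### 3.1 Classification of arbitrary datasets

Theorems 1 and 2 use chosen patterns. With full connectivity, the cubic law extends to prescribed data.

**Theorem 3.** *Let $X\subset[-\pi/2,\pi/2]^d$ consist of $M\ge2$ patterns, any two differing by at least $\delta\in(0,1]$ in some coordinate. Let $1\le q\le\lceil\log_2M\rceil$. Every labelling $X\to\{\pm1\}^q$ is realized with margin $1/2$ by a network that is monostable on $X$ and has at most*

$$C\big((Mq)^{1/3}+\log(2d/\delta)\big)$$

*free oscillators. Conversely, if $d\le(Mq)^{1/3}$, networks with at most $c_0(Mq)^{1/3}$ free oscillators realize at most a fraction $2^{-Mq/2}$ of the labellings.*

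*Proof.* We build a cascade. One oscillator with field $1-z-z'$ computes NAND on the values $\pm1$, so Boolean circuits cost $O(1)$ oscillators per gate. We temporarily also allow gates that return the real part of their field.

*Step 1: short keys.* As in [11], we project the data to a line. Consider $M$ vectors in $[-1,1]^d$ at mutual distance at least $\epsilon$, where $\epsilon\le1$, and apply a standard Gaussian linear form. The probability that two values are within $\epsilon/M^2$ is at most $0.4$. By Chebyshev's inequality, the probability that some value exceeds $2\sqrt{dM}$ in modulus is at most $1/4$.

After scaling and shifting, some affine form $\xi$ therefore takes values in $(0,2^{n})\setminus\mathbb Z$ with distinct integer parts, where $n=O(\log(Md/\epsilon))$. Their binary digits are computed successively by

$$z_j=\operatorname{sgn}\Big(\xi-2^j-\sum_{l>j}2^{l-1}(1+z_l)\Big),\qquad j=n-1,\dots,0.$$

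The sines of the input phases are the real parts of the inputs, and these vectors are separated by $1-\cos\delta\ge\delta^2/3$. So one real-part gate and $n_1=O(\log(Md/\delta))$ oscillators produce distinct binary keys. Applying the procedure again to these keys shortens them to $n_2=O(\log(Mn_1))$ bits.

*Step 2: a table of $O(Mq)$ bits.* We use linear retrieval, an idea from data structures [22]. Let $\ell=\lceil\log_2M\rceil$. Choose $T=2^t$ with $M/\ell\le T<2M/\ell$, and put $r=\max\{n_2,t+8\ell\}$.

Regard the keys as elements of $\mathbb F_{2^r}$, and evaluate a uniformly random polynomial of degree below $6\ell$ on them. The values at any $6\ell$ or fewer keys are independent and uniform. The first $t$ bits of the value assign pattern $x$ to one of $T$ buckets. The next $8\ell$ bits form a vector $\chi(x)$.

Some bucket contains at least $6\ell$ patterns with probability at most

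$$T\binom M{6\ell}T^{-6\ell}\le T(e/6)^{6\ell}\le2^{1-5\ell}.$$

Some nonempty set of fewer than $6\ell$ patterns in one bucket has $\sum\chi(x)=0$ with probability at most

$$T\sum_{j\ge1}\binom MjT^{-j}2^{-8\ell}\le Te^{\ell}2^{-8\ell}\le2^{1-5\ell}.$$

Fix a polynomial that avoids both events. The vectors $\chi(x)$ in each bucket are then linearly independent over $\mathbb F_2$. On that bucket, each label bit therefore equals $\langle v,\chi(x)\rangle$ for some $v\in\mathbb F_2^{8\ell}$. These $q$ vectors form the bucket's *record*, of $8\ell q$ bits.

Horner's rule evaluates the polynomial with $O(\ell r^3)$ Boolean gates. The inner products need $O(\ell q)$ more. Both counts are $O(M^{1/3}+n_1)$.

*Step 3: reading a record.* Let $R=Q$ be the least power of two that is at least $(Mq)^{1/3}$. Let $Y\ge1$ be the least power of two with $R^2Y\ge T$. Use Table 1 on the complete bipartite graph, with $Y$ records in each word. Then

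$$L=8\ell qY\le8\ell q+32(Mq)^{1/3}=O\big((Mq)^{1/3}\big).$$

Split the bits of the bucket number, padded with zeros, into addresses for a row, a column and a record. These addresses are real affine functions of the bits. They replace $\hat a,\hat c,\hat m$, so stage 1 is omitted.

Build stages 6 and 7 once for each position in a record, selecting among the $Y$ corresponding chain nodes. This uses $L$ taps in total. A real-part gate followed by one oscillator turns each selected value into an exact bit. The cascade now computes all labels with $O((Mq)^{1/3}+n_1)$ nodes.

*Step 4: reciprocal realization.* Replace each real-part gate by an oscillator $z$ with field $i\Omega+\xi$, and use $\Omega(z-i)$ in later fields. By Eq. (2), this converges to $\operatorname{Re}\xi$ locally uniformly as $\Omega\to\infty$. The other single-oscillator stages have nonzero fields on the finite set $X$, and the chain depends continuously on its input. For large $\Omega$, all stages are therefore regular and the outputs are within $1/100$ of the labels. Lemma 2, with one $\Lambda$ for all patterns, completes the construction.

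For the converse, pad the network with uncoupled nodes to $N_f=\lfloor c_0(Mq)^{1/3}\rfloor$ free nodes. Regard it as a network on the complete graph, with fixed output nodes. Couplings between inputs do not affect the dynamics, so

$$P+1\le N_f(N_f+d+3)=O\big(c_0(Mq)^{2/3}\big).$$

By Proposition 6, the binary logarithm of the number of realizable labellings is $O(c_0Mq)$. This is at most $Mq/2$ for small $c_0$. ∎

### 3.2 From XOR to all Boolean functions

Take $X=\{\pm\pi/2\}^n$ and $q=1$, which is the encoding used for XOR in [2, 3]. Theorem 3 gives the following.

**Corollary.** *Every Boolean function of $n$ bits is computed by a monostable Kuramoto network with $O(2^{n/3})$ free oscillators. Almost all such functions require $\Omega(2^{n/3})$ free oscillators.*

Feed-forward threshold circuits need order $(2^n/n)^{1/2}$ gates in the worst case, even with arbitrary real weights [23]. Continuous phases thus lower the exponent from $n/2$ to $n/3$.

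## 4 Conclusions

Reciprocal Kuramoto networks have classification capacity $\Theta(NW)$ on the standard topologies, once the mean degree exceeds a constant. Reaching it requires no neural network in the coupling or the readout. Multistability cannot increase it by more than a constant factor. For prescribed data of moderate dimension and separation, the optimal number of oscillators is of the order of the cube root of the number of label bits.

The full capacity requires order $N$ bits per parameter, and Theorem 1 shows that this cost is unavoidable. Integer parameters of polynomial size give capacity $\Theta(W\log N)$ on the same topologies.

These results concern what noiseless networks of identical phase oscillators can represent at equilibrium. They do not bound the settling time, predict test accuracy, or show that gradient training finds the constructed couplings. Those questions, and the corresponding law for FitzHugh–Nagumo networks, are left for future work.

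## References

[1] A. Allibhoy, F. Pasqualetti. Computing with coupled oscillator networks: optimization, memory, and modern AI primitives. arXiv:2610.39703.

[2] T. Ivas, G. Violakis, R. Richter, P. Hoffmann, S. A. Shevchik. Chaotic oscillator networks for classification tasks. arXiv:2603.16909.

[3] Q. Wang, C. C. Wanjura, F. Marquardt. Training coupled phase oscillators as a neuromorphic platform using equilibrium propagation. *Neuromorph. Comput. Eng.* 4, 034014 (2024).

[4] T. Rageau, J. Grollier. Training and synchronizing oscillator networks with equilibrium propagation. *Neuromorph. Comput. Eng.* 5, 034008 (2025).

[5] Y. Cheng, Z. Lin. A constrained Kuramoto gradient-flow system can perform high-accuracy finite-time inference. arXiv:2609.01539.

[6] T. Nishikawa, Y.-C. Lai, F. C. Hoppensteadt. Capacity of oscillatory associative-memory networks with error-free retrieval. *Phys. Rev. Lett.* 92, 108101 (2004).

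[7] A. Ogranovich et al. Oscillator-based associative memory with exponential capacity: theory, algorithms, and hardware implementation. arXiv:2604.01469.

[8] S. Lanthaler, T. K. Rusch, S. Mishra. Neural oscillators are universal. arXiv:2305.08753.

[9] B. Scellier, S. Mishra. A universal approximation theorem for nonlinear resistive networks. arXiv:2312.15063.

[10] P. L. Bartlett, N. Harvey, C. Liaw, A. Mehrabian. Nearly-tight VC-dimension and pseudodimension bounds for piecewise linear neural networks. *J. Mach. Learn. Res.* 20 (2019).

[11] G. Vardi, G. Yehudai, O. Shamir. On the optimal memorization power of ReLU neural networks. arXiv:2110.03187.

[12] P. L. Bartlett, V. Maiorov, R. Meir. Almost linear VC-dimension bounds for piecewise polynomial networks. *Neural Comput.* 10 (1998).

[13] P. W. Goldberg, M. R. Jerrum. Bounding the Vapnik–Chervonenkis dimension of concept classes parameterized by real numbers. *Mach. Learn.* 18 (1995).

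[14] X. Xie, H. S. Seung. Equivalence of backpropagation and contrastive Hebbian learning in a layered network. *Neural Comput.* 15 (2003).

[15] S. Aubry, G. Abramovici. Chaotic trajectories in the standard map. The concept of anti-integrability. *Physica D* 43 (1990).

[16] S. Łojasiewicz. Sur les trajectoires du gradient d'une fonction analytique. *Seminari di Geometria 1982–1983*, Bologna (1984).

[17] M. Shub. *Global Stability of Dynamical Systems*, Theorem III.7. Springer (1987).

[18] P.-A. Absil, K. Kurdyka. On the stable equilibrium points of gradient systems. *Systems Control Lett.* 55 (2006).

[19] J. Heintz. Definability and fast quantifier elimination in algebraically closed fields. *Theoret. Comput. Sci.* 24 (1983).

[20] J. Milnor. On the Betti numbers of real varieties. *Proc. Amer. Math. Soc.* 15 (1964).

[21] I. Ben-Eliezer, M. Krivelevich, B. Sudakov. The size Ramsey number of a directed path. *J. Combin. Theory Ser. B* 102 (2012).

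[22] M. Dietzfelbinger, R. Pagh. Succinct data structures for retrieval and approximate membership. *Proc. ICALP* (2008).

[23] O. B. Lupanov. On the synthesis of threshold circuits. *Problemy Kibernetiki* 26 (1973).
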